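# Spectral data and the genus of a discrete integrable model on the 3-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete 3-dimensional model of Pakuliak and Sergeev with periodic boundary conditions in all three directions. All its nowhere vanishing solutions, with no genericity assumption, are classified by sheaves supported on curves in $(\mathbb P^1)^3$. For arbitrary periods we find exactly which genera an irreducible spectral curve can have. The previously stated genus bound turns out to be violated on some lattices and not attained on others. We also show that the theta-function solutions need not be dense among the periodic ones.

## 1. Introduction

This paper deals with the completely periodic solutions of the classical lattice model of [1]. There the equations of motion were solved in theta-functions, and the spectral curve was identified for generic data periodic in two directions. For three periods $N_1,N_2,N_3$ the data are no longer generic. The theta-function solution was asserted to be the most general periodic one, and its genus was estimated by
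$$g\le\min_{\alpha\ne\beta}(N_\alpha-1)(N_\beta-1).\tag{1}$$
The estimate assumes that any two of the three Bloch multipliers determine the curve. Periodic theta-function solutions were later used to solve the tetrahedron equation [2], and the bound $(N-1)^2$ for equal periods is quoted for a related model in [3].

We obtain three results on the completely periodic problem.

* Proposition 3 is a bijection between all periodic solutions, up to gauge, and spectral data on space curves. The curves may be singular, reducible or multiple.
* Proposition 4 shows that the genera of irreducible spectral curves are exactly $0,1,\dots,G$, with an explicit $G$ for every triple of periods. For the periods $(N,N,M)$ with $M>N>1$ one has $G=(N-1)(M-1)$, so (1) fails. For $(N,N+1,N+2)$ one has $G=\lceil 3N^2/4\rceil-1$, about three quarters of (1).
* Proposition 7 shows that the theta-function solutions are not dense whenever the two smallest periods differ.

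The linear problem of the model is that of the quadrilateral lattices [4], whose theta-function solutions go back to [5, 6]. The idea of recovering spectral data from a filtered module is due to van Moerbeke and Mumford [7]. For two periods, the direct and inverse spectral transforms are well developed in dimer theory [8, 9], including formulations by sheaves on toric surfaces [10, 11]. Proposition 3 extends this approach to three periods, where the linear system is overdetermined and the curve has codimension two.

Proposition 4 is also a sharp Castelnuovo–Severi inequality for three functions. Castelnuovo's method for several linear series was developed in [12], and curves in $(\mathbb P^1)^3$ were studied in [13]. The degrees of functions on smooth curves in the plane and on a quadric were studied in [14, 15]. To our knowledge the exact maximum for arbitrary degrees has not been determined before.

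## 2. Equations of motion and the linear system

The variables of the model are $u_{\alpha,\mathbf n},w_{\alpha,\mathbf n},\kappa_{\alpha,\mathbf n}$, where $\alpha=1,2,3$ and $\mathbf n\in\mathbb Z^3$. We omit $\mathbf n$. A prime on a variable with index $\alpha$ denotes the shift $\mathbf n\mapsto\mathbf n+\mathbf e_\alpha$. Put
$$\begin{aligned}
\Lambda_1&=w_1w_2+u_3w_2+\kappa_3u_3w_3,\\
\Lambda_2&=u_2u_3+u_2w_1+\kappa_1u_1w_1,\\
\Lambda_3&=\kappa_1u_1w_2+\kappa_3u_2w_3+\kappa_1\kappa_3u_1w_3.
\end{aligned}$$
The equations of motion of [1] are $\kappa'_\alpha=\kappa_\alpha$ and
$$\begin{aligned}
u_1'&=\frac{\kappa_2u_1u_2w_2}{\Lambda_3},& u_2'&=\frac{u_1u_2u_3}{\Lambda_2},& u_3'&=\frac{\Lambda_2}{u_1},\\
w_1'&=\frac{\Lambda_1}{w_3},& w_2'&=\frac{w_1w_2w_3}{\Lambda_1},& w_3'&=\frac{\kappa_2u_2w_2w_3}{\Lambda_3}.
\end{aligned}\tag{2}$$
A *solution* always takes nonzero complex values. *Periodic* means invariant under the three shifts $N_\alpha\mathbf e_\alpha$.

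Introduce linear variables $\Phi_{\mathbf n}$ and abbreviate $\phi_0=\Phi_{\mathbf n}$, $\phi_1=\Phi_{\mathbf n+\mathbf e_1}$, $\phi_{12}=\Phi_{\mathbf n+\mathbf e_1+\mathbf e_2}$, and so on. The auxiliary linear problem is
$$\begin{aligned}
\phi_2-u_1\phi_{23}+w_1\phi_0+\kappa_1u_1w_1\phi_3&=0,\\
\phi_0-u_2\phi_3+w_2\phi_1+\kappa_2u_2w_2\phi_{13}&=0,\\
\phi_2-u_3\phi_0+w_3\phi_{12}+\kappa_3u_3w_3\phi_1&=0.
\end{aligned}\tag{3}$$

By a *linear system* we mean a family of relations, one for each unit square of $\mathbb Z^3$, each with four nonzero coefficients defined up to a common factor. It can be written uniquely in the form (3). It is *consistent* if the six relations on the faces of every unit cube have rank four. A *gauge transformation* rescales the $\Phi_{\mathbf n}$ by periodic nonzero factors $\xi_{\mathbf n}$. Two solutions are gauge equivalent if their linear systems are.

The equations (2) were derived in [1] from consistency. We need this equivalence without exceptional cases.

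**Proposition 1.** *The gauge classes of periodic solutions coincide with the gauge classes of periodic consistent linear systems.*

*Proof:* Regard $\phi_0,\dots,\phi_3$ as a basis of $\mathbb C^4$, with coordinates $\zeta_0,\dots,\zeta_3$, and define $\phi_{12},\phi_{13},\phi_{23}$ by (3). Consistency means that the three remaining faces of the cube give the same vector $\phi_{123}$.

This vector must lie in each hyperplane $W_\alpha=\langle\phi_\alpha,\phi_{\alpha\beta},\phi_{\alpha\gamma}\rangle$, where $\{\alpha,\beta,\gamma\}=\{1,2,3\}$. The three hyperplanes are distinct and have the equations
$$\zeta_0+u_3\zeta_2+\frac{\zeta_3}{u_2}=0,\qquad \zeta_0+\frac{\zeta_1}{\kappa_3w_3}-\frac{\zeta_3}{\kappa_1u_1}=0,\qquad \zeta_0-\frac{\zeta_1}{w_2}-w_1\zeta_2=0.$$
Up to a monomial, the vector of signed maximal minors of these equations is
$$\psi=\frac{(\kappa_3u_2u_3w_3-\kappa_1u_1w_1w_2)\phi_0+\kappa_3w_2w_3\Lambda_2\phi_1-\Lambda_3\phi_2+\kappa_1u_1u_2\Lambda_1\phi_3}{\kappa_2u_1u_2w_2w_3}.$$
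If all $\Lambda_\alpha\neq0$, substitution shows that $\phi_{123}=\psi$ satisfies the three remaining relations with the coefficients (2) and $\kappa'_\alpha=\kappa_\alpha$. So every solution gives a consistent system.

Conversely, let the system be consistent. Suppose $W_1\cap W_2\cap W_3$ is two-dimensional. Then it equals both $W_1\cap W_2$ and $W_1\cap W_3$, so it contains $\phi_{12},\phi_{13},\phi_{123}$. By the face relation it also contains $\phi_1$, which contradicts $\dim W_1=3$. Hence the intersection is a line and $\psi\ne0$.

The coordinates $\zeta_1,\zeta_2,\zeta_3$ of $\phi_{123}$ are nonzero, since all face coefficients are. Therefore all $\Lambda_\alpha\ne0$ and $\psi=\rho\,\phi_{123}$ for some $\rho\ne0$. The remaining relations are then those given by (2), with $\rho\phi_{123}$ in place of $\phi_{123}$. Thus
$$\kappa_1/\kappa_1'=\kappa_2'/\kappa_2=\kappa_3/\kappa_3'=\rho,$$
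and the equations of motion hold exactly when $\rho=1$.

For a periodic system, the product of $\rho_{\mathbf n}$ over a period along any coordinate line is therefore 1. So the function
$$\xi_{\mathbf n}=\prod_{0\le m_\alpha<n_\alpha}\rho_{\mathbf m}^{-1},$$
defined for $\mathbf n\ge0$, extends periodically to $\mathbb Z^3$. The substitution $\Phi=\xi\tilde\Phi$ multiplies $\rho$ by $\xi_{123}\xi_1\xi_2\xi_3/(\xi_0\xi_{12}\xi_{13}\xi_{23})=\rho^{-1}$. $\blacksquare$

For a consistent system, let $\mathcal M$ be the vector space with generators $\Phi_{\mathbf n}$ and relations (3). A *box* is a product of three integer intervals, finite or infinite. The *cross* at $\mathbf p$ is the union of the three coordinate lines through $\mathbf p$.

**Proposition 2.** *The vectors $\Phi_{\mathbf n}$ on any cross form a basis of $\mathcal M$. If a box contains $\mathbf p$, its vectors are spanned by the part of the cross at $\mathbf p$ lying in the box.*

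*Proof:* We use induction on the $\ell^1$-distance from $\mathbf p$. A vertex $\mathbf n$ off the cross is the farthest vertex of a unit square contained in every box that contains $\mathbf p$ and $\mathbf n$. The relation of this square expresses $\Phi_{\mathbf n}$ through nearer vertices. This proves the spanning statements.

For independence, we extend arbitrary numerical values on the cross to a solution of (3) by the same induction. If $\mathbf n$ differs from $\mathbf p$ in two coordinates, only one square has $\mathbf n$ as its farthest vertex. If it differs in three, there are three such squares, and they are faces of one cube. The other three face relations are already satisfied, have rank three and do not involve $\Phi_{\mathbf n}$. Since the total rank is four, the three values obtained for $\Phi_{\mathbf n}$ agree. $\blacksquare$

## 3. General solution of the completely periodic problem

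Let $\mathbb X=(\mathbb P^1)^3$ have coordinates $x_1,x_2,x_3$. Denote by $D_\alpha=\{x_\alpha=0\}$ and $D'_\alpha=\{x_\alpha=\infty\}$ the six boundary divisors, and by $\mathbb T=(\mathbb C^*)^3$ their complement. *Spectral data* consist of (a) and (b) below, subject to (c).

**(a)** A coherent sheaf $\mathcal F$ on $\mathbb X$ with $\chi(\mathcal F)=1$, with one-dimensional support $C$, and without nonzero subsheaves of finite length. No component of $C$ lies in the boundary, and no point of $C$ lies on two boundary divisors.

**(b)** For each $\alpha$, two chains with successive quotients of length one:
$$\mathcal F=\mathcal F_\alpha^0\supset\dots\supset\mathcal F_\alpha^{N_\alpha}=\mathcal F(-D_\alpha),\qquad \mathcal F=\mathcal G_\alpha^0\subset\dots\subset\mathcal G_\alpha^{N_\alpha}=\mathcal F(D'_\alpha).$$

Continue the chains to all integer indices by $\mathcal F_\alpha^{m+N_\alpha}=\mathcal F_\alpha^m(-D_\alpha)$ and $\mathcal G_\alpha^{n+N_\alpha}=\mathcal G^n_\alpha(D'_\alpha)$. The six sets in which $C$ meets the boundary divisors are disjoint. Hence there is a sheaf $\mathcal F_{\mathbf m,\mathbf n}$ equal to $\mathcal F$ on $\mathbb T$, to $\mathcal F_\alpha^{m_\alpha}$ near $C\cap D_\alpha$, and to $\mathcal G_\alpha^{n_\alpha}$ near $C\cap D'_\alpha$. Its sections are elements of $H^0(\mathbb T,\mathcal F)$, and
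$$\chi(\mathcal F_{\mathbf m,\mathbf n})=1+\sum_\alpha(n_\alpha-m_\alpha).\tag{4}$$

**(c)** $H^0(\mathcal F_{\mathbf n+\mathbf e_\alpha,\mathbf n})=0$ for all $\mathbf n$ and $\alpha$.

Multiplication by $x_\alpha$ shifts both indices by $N_\alpha\mathbf e_\alpha$, so (c) consists of $3N_1N_2N_3$ conditions.

**Proposition 3.** *The gauge classes of periodic solutions are in bijection with the isomorphism classes of spectral data. The solution is recovered as follows: $\Phi_{\mathbf n}$ spans the line $H^0(\mathcal F_{\mathbf n,\mathbf n})$, and (3) are the unique linear relations among these sections on the unit squares.*

*Proof:* By Proposition 1 we may work with periodic consistent linear systems.

*From a system to the data.* The rule $x_\alpha\Phi_{\mathbf n}=\Phi_{\mathbf n+N_\alpha\mathbf e_\alpha}$ makes $\mathcal M$ a module over the Laurent polynomials. Cover $\mathbb X$ by the eight charts $U_\sigma$ with coordinates $x_\alpha^{\sigma_\alpha}$, where $\sigma_\alpha=\pm1$.

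Given $\mathbf m,\mathbf n$, let $M_\sigma\subset\mathcal M$ be spanned by the $\Phi_{\mathbf k}$ in the octant
$$k_\alpha\ge m_\alpha\ \text{ if }\sigma_\alpha=1,\qquad k_\alpha\le n_\alpha\ \text{ if }\sigma_\alpha=-1.$$
This is a finitely generated module on $U_\sigma$. Inverting the $\alpha$-th coordinate removes the condition on $k_\alpha$. So these modules glue to a coherent sheaf $\mathcal F_{\mathbf m,\mathbf n}$, whose space of global sections is $\bigcap_\sigma M_\sigma$. Increasing $m_\alpha$ by $N_\alpha$ twists this sheaf by $-D_\alpha$, and increasing $n_\alpha$ by $N_\alpha$ twists it by $D'_\alpha$.

Let $\mathbf m\le\mathbf n$, and take a cross centred in the box $[\mathbf m,\mathbf n]$. By Proposition 2, all eight $M_\sigma$ are coordinate subspaces in the corresponding basis. Their intersection is spanned by the part of the cross inside the box. Thus $h^0(\mathcal F_{\mathbf m,\mathbf n})$ equals the right side of (4), and in particular $H^0(\mathcal F_{\mathbf n,\mathbf n})=\mathbb C\Phi_{\mathbf n}$.

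Applying this count to large twists gives the Hilbert polynomial of $\mathcal F_{\mathbf m,\mathbf n}$ for arbitrary $\mathbf m,\mathbf n$. It is linear, with constant term (4). Hence the support is one-dimensional, and changing one index by one changes the sheaf by a quotient of length one. We put $\mathcal F=\mathcal F_{\mathbf 0,\mathbf 0}$ and obtain the chains (b) by varying one index.

The square relation expresses $\Phi_{\mathbf k}$ through $\Phi_{\mathbf k+\mathbf e_1}$, $\Phi_{\mathbf k+\mathbf e_2}$ and $\Phi_{\mathbf k+\mathbf e_1+\mathbf e_2}$. Iterating it gives $M_\sigma=x_1M_\sigma+x_2M_\sigma$ when $\sigma_1=\sigma_2=1$. By Nakayama's lemma, $C$ misses $D_1\cap D_2$. All four coefficients of every relation are nonzero, so the same argument applies to the other pairs of divisors. Near a point of $C\cap D_\alpha$ the other two coordinates are therefore invertible, and $\mathcal F_{\mathbf m,\mathbf n}$ depends there only on $m_\alpha$. The same holds for $D'_\alpha$ and $n_\alpha$. Our sheaves are thus the ones determined by the chains.

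Condition (c) follows from
$$H^0(\mathcal F_{\mathbf n+\mathbf e_\alpha,\mathbf n})\subset\mathbb C\Phi_{\mathbf n}\cap\mathbb C\Phi_{\mathbf n+\mathbf e_\alpha}=0.$$
The $x_\alpha$ act bijectively on $\mathcal M$, so no nonzero subsheaf of $\mathcal F$ is supported in the boundary. A nonzero subsheaf of finite length supported in $\mathbb T$ would give a section of $\mathcal F_{\mathbf e_1,\mathbf 0}$, contrary to (c). This proves (a).

*From the data to a system.* By (4) and (c), the sheaves $\mathcal F_{\mathbf m+\mathbf e_1,\mathbf m}$ have no cohomology. For a finite box $B=[\mathbf m,\mathbf n]$, the sheaf $\mathcal F_{\mathbf m,\mathbf n}$ contains $\mathcal F_{\mathbf m+\mathbf e_1,\mathbf m}$ with a quotient of finite length. Hence its $H^1$ vanishes, and $V_B=H^0(\mathcal F_{\mathbf m,\mathbf n})$ has dimension (4).

Choose generators $\Phi_{\mathbf n}$ of the lines $H^0(\mathcal F_{\mathbf n,\mathbf n})$ such that $\Phi_{\mathbf n+N_\alpha\mathbf e_\alpha}=x_\alpha\Phi_{\mathbf n}$. They are unique up to gauge.

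Each face of $B$ defines a linear functional on $V_B$. For the face $k_\alpha=m_\alpha$ it is the map to $\mathcal F_{\mathbf m,\mathbf n}/\mathcal F_{\mathbf m+\mathbf e_\alpha,\mathbf n}$. For the face $k_\alpha=n_\alpha$ it is the map to $\mathcal F_{\mathbf m,\mathbf n}/\mathcal F_{\mathbf m,\mathbf n-\mathbf e_\alpha}$. The functional vanishes on $\Phi_{\mathbf k}$ for $\mathbf k\in B$ off the face. It does not vanish for $\mathbf k$ on the face, since otherwise $\Phi_{\mathbf k}$ would be a section of $\mathcal F_{\mathbf k+\mathbf e_\alpha,\mathbf k}$ or of $\mathcal F_{\mathbf k,\mathbf k-\mathbf e_\alpha}$, contrary to (c).

A face not containing $\mathbf p\in B$ meets the cross at $\mathbf p$ in one vertex. Removing such faces one at a time shows that the vectors of the cross in $B$ are independent. By (4) they form a basis of $V_B$.

For a unit square $\dim V_B=3$, so its four sections satisfy a unique relation. The functional of a side shows that the coefficients at the two ends of that side vanish simultaneously. Hence all four are nonzero. For a unit cube $\dim V_B=4$, so the six relations have rank four. We have obtained a periodic consistent system.

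*The constructions are inverse.* Starting from a system, we recover the lines $\mathbb C\Phi_{\mathbf n}$, and hence the system up to gauge. Starting from the data, the natural map $\mathcal M\to H^0(\mathbb T,\mathcal F)=\bigcup_BV_B$ takes the basis given by a cross to a basis. So it is an isomorphism of modules. The sections of $\mathcal F_{\mathbf m,\mathbf n}$ over $U_\sigma$ form the union of the $V_B$ over the finite boxes in the corresponding octant, and this union is $M_\sigma$. All the sheaves are therefore recovered. $\blacksquare$

## 4. The spectral curve and its genus

We call $C$ the *spectral curve*. A point of $\mathbb T$ lies on $C$ exactly when the fibre of $\mathcal M$ at this point is nonzero. So $C\cap\mathbb T$ is the set of multipliers of the nonzero Bloch solutions of (3).

The periodic theta-function solutions of [1] arise as follows. Let $\Gamma$ be a compact Riemann surface of genus $g$. Let $x_1,x_2,x_3$ be functions on it of degrees $N_1,N_2,N_3$, whose six divisors of zeros and poles are disjoint. They define a map $\nu:\Gamma\to\mathbb X$. Take $\mathcal F=\nu_*\mathcal L$, where $\deg\mathcal L=g$, and define the chains by enumerating the zeros and poles.

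Condition (c) says that finitely many twists of $\mathcal L$ of degree $g-1$ lie off the theta divisor, so it holds for general $\mathcal L$. The sections $\Phi_{\mathbf n}$ are the Baker–Akhiezer functions of [1], and (c) is the non-vanishing of the three $\tau$-functions. The spectral curve is the irreducible curve $\nu(\Gamma)$.

From now on $a\le b\le c$ denote the periods in increasing order, and $x,y,z$ are the corresponding multipliers. For integers $e,p\ge0$ put
$$\mu(e,p)=\sup_{q=0,1,2,\dots}q\,\bigl(e-(q+1)p\bigr).$$
Thus $\mu(0,0)=0$, and $\mu(e,0)=\infty$ for $e>0$. For $p\ge1$ the successive differences are $e-2pq$, so the supremum is attained at $q=\lfloor e/2p\rfloor$.

For integers $0\le t\le c/b$ define
$$s_t=\Bigl\lceil\frac{c-tb}{a}\Bigr\rceil,\qquad e_t=s_ta+tb-c,\qquad \delta=\min_{0\le t\le c/b}\mu(e_t,\,ts_t).\tag{5}$$
We have $0\le e_t<a$. Also, either $s_1\ge1$ or $s_1=e_1=0$. Therefore
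$$\delta\le\mu(e_1,s_1)\le(a-1)^2/4.\tag{6}$$
Finally, let $d=\gcd(a,b)$ and
$$B(k)=k\Bigl(\frac ak-1\Bigr)\Bigl(\frac bk-1\Bigr)+(k-1)(c-1)=(a-1)(b-1)+(k-1)\Bigl(c-\frac{ab}k\Bigr).\tag{7}$$

**Proposition 4.** *Put*
$$G=\begin{cases}(a-1)(b-1)-\delta,& d=1,\\ \max\{(a-1)(b-1)-\delta,\ B(d)\},& d>1.\end{cases}$$
*The geometric genera of the irreducible spectral curves of periodic solutions are exactly $0,1,\dots,G$. Each of them is realized by a theta-function solution with $\nu$ birational onto its image.*

The proof occupies Sections 5 and 6. By (7), the estimate (1) fails exactly when $\gcd(a,b)>1$ and $c>\operatorname{lcm}(a,b)$.

The smallest such case is $(2,2,3)$. Take a curve of genus 2, the hyperelliptic function $x$, a general Möbius transform $y$ of $x$, and a general function $z$ of degree 3. The spectral curve has genus 2, whereas (1) gives 1. Here $x$ and $y$ do not determine the point of the curve.

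For $(N,N+1,N+2)$, formula (5) gives $\delta=\lfloor (N-2)^2/4\rfloor$, which leads to the value stated in the introduction.

## 5. The upper bound

For $s,t\ge0$ with $sa+tb\ge c$ write
$$f_q(s,t)=q\bigl(sa+tb-c-(q+1)st\bigr),\qquad F(s,t)=\sup_{q}f_q(s,t)=\mu(sa+tb-c,\,st).$$

**Proposition 5.** *Let $x,y$ be functions of degrees $a,b$ generating the function field of a curve $\Gamma$ of genus $g$, and let $z$ have degree $c$. Then there are integers $s\ge0$ and $0\le t\le a/2$ such that $sa+tb\ge c$ and*
$$g\le(a-1)(b-1)-F(s,t).$$

*Proof:* We begin with the standard argument of rational interpolation. The function field has degree $a$ over $\mathbb C(x)$. The elements $y^i$ and $zy^i$, for $0\le i\le\lfloor a/2\rfloor$, are more than $a$ in number, so they are dependent over $\mathbb C(x)$. The $y^i$ alone are independent. Hence $z=P(x,y)/Q(x,y)$, where $P,Q$ are coprime forms of some bidegree $(s,t)$ with $t\le a/2$.

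Let $H_1,H_2$ be the classes of the rulings $x=\mathrm{const}$ and $y=\mathrm{const}$ of $\mathbb P^1\times\mathbb P^1$. Resolve the pencil spanned by $P,Q$ by blowing up its base points, including infinitely near ones. Let $n_i\ge1$ be the multiplicities of the pencil at these points, and $m_i\ge0$ those of the image of $\Gamma$.

In terms of the total transforms $E_i$ of the exceptional curves, the resolved pencil has class $sH_1+tH_2-\sum n_iE_i$. The strict transform of the curve has class $bH_1+aH_2-\sum m_iE_i$. Intersection numbers and adjunction give
$$\sum n_i^2=2st,\qquad \sum m_in_i=sa+tb-c,\qquad g\le(a-1)(b-1)-\sum\binom{m_i}2.$$
For all integers $m,k$ we have $\binom m2\ge km-k(k+1)/2$, because $(m-k)(m-k-1)\ge0$. Taking $k=qn_i$ and using $n_i\le n_i^2$, we get
$$\binom{m_i}2\ge qm_in_i-\frac{q(q+1)}2\,n_i^2.$$
Summation gives $\sum\binom{m_i}2\ge f_q(s,t)$ for every $q\ge0$. $\blacksquare$

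**Proposition 6.** *If $s\ge0$, $0\le t\le a/2$ and $sa+tb\ge c$, then $F(s,t)\ge\delta$.*

*Proof:* We may assume $\delta>0$. Then neither $a$ nor $b$ divides $c$. If $st=0$, it follows that $sa+tb>c$ and $F(s,t)=\infty$. So let $s,t\ge1$. We shall use that $f_q(s,t)$ is non-decreasing in $s$ whenever $(q+1)t\le a$.

*The case $tb<c$.* Here $s\ge s_t\ge1$. Put $q=\lfloor e_t/(2ts_t)\rfloor$. Since $\delta>0$ we have $q\ge1$, and so
$$(q+1)t\le2qts_t\le e_t<a.$$
Therefore $F(s,t)\ge f_q(s,t)\ge f_q(s_t,t)=\mu(e_t,ts_t)\ge\delta$.

*The case $tb>c$.* Let $T=\lfloor c/b\rfloor\ge1$ and $e=e_T$. Put $p=T$ if $s_T=1$, and $p=T+1$ if $s_T\ge2$. Then $p\le t$ and $p\le Ts_T$, so $\delta\le\mu(e,p)$. Moreover,
$$a+tb-c\ge e+(t-p)a.\tag{8}$$
Indeed, for $s_T=1$ the left side equals $e+(t-T)b$. For $s_T\ge2$ it exceeds $a+(t-T-1)b$.

Put $q=\lfloor e/2p\rfloor\ge1$. Then
$$\delta\le q\bigl(e-(q+1)p\bigr)\le qe/2.\tag{9}$$
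Let $i=\min\{q,\lfloor a/t\rfloor-1\}$ and $j=t-p$. We have $i\ge1$ and $(i+1)t\le a$. By (8),
$$F(s,t)\ge f_i(1,t)\ge i\bigl(e+ja-(i+1)t\bigr).\tag{10}$$
If $i=q$, the right side is at least $q(e-(q+1)p)$, because $a\ge q+1$. Then (9) finishes the proof.

If $i<q$, then $(i+2)t>a>2pq$. Since $i+2\le2q$, this gives $j\ge1$. Further,
$$2q<(i+2)\,t/p\le(i+2)(j+1)\le4ij+2,$$
so $q\le2ij$. Now (10) and (9) yield
$$F(s,t)\ge i\bigl(e+(j-1)a\bigr)\ge ije\ge qe/2\ge\delta.\qquad\blacksquare$$

*Proof of the upper bound in Proposition 4:* Let $C$ be irreducible, with normalization $\Gamma$ of genus $g$. Let $l$ be the length of $\mathcal F$ at the generic point of $C$. By (b), the functions $x,y,z$ have degrees $a/l,\,b/l,\,c/l$ on $\Gamma$, and they generate its function field. Put $j=[\mathbb C(\Gamma):\mathbb C(x,y)]$ and $k=jl$. Then $k$ divides $d$.

If $k=1$, Propositions 5 and 6 give $g\le(a-1)(b-1)-\delta$.

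For $k>1$ we use the Castelnuovo–Severi inequality [16, Theorem 3.11.3]. It states that a function field generated by two subfields of genera $g_1,g_2$ and indices $n_1,n_2$ has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$. The field $\mathbb C(x,y)$ has genus at most $(a/k-1)(b/k-1)$. Combining it with $\mathbb C(z)$, we obtain
$$g\le j\Bigl(\frac ak-1\Bigr)\Bigl(\frac bk-1\Bigr)+(j-1)\Bigl(\frac cl-1\Bigr)\le B(k).$$
If $c\ge ab/k^2$, then $B(d)-B(k)=(d-k)\bigl(c-\frac{ab}{kd}\bigr)\ge0$. If $c<ab/k^2$, then (7) and (6) give
$$B(k)<(a-1)(b-1)-ab\Bigl(\frac{k-1}{k}\Bigr)^2\le(a-1)(b-1)-\frac{ab}4\le(a-1)(b-1)-\delta.$$
In both cases $g\le G$. $\blacksquare$

## 6. Solutions of a prescribed genus

For each $0\le g\le G$ we construct a curve of genus $g$ whose function field is generated by functions of degrees $a,b,c$. This will finish the proof of Proposition 4. Indeed, general Möbius transformations of the three functions make their zeros and poles simple and disjoint, and a general line bundle then gives a solution as in Section 4.

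We use Severi's smoothing theorem in the form proved by Tannenbaum [17]. *Let $A$ be a nodal curve on a smooth rational surface $Y$, and let $K_Y\cdot A_i<0$ for every irreducible component $A_i$. Then any chosen set of nodes can be smoothed within $|A|$ while the other nodes are preserved.*

Suppose that $A$ is connected and its components are smooth. Smooth the nodes of a spanning tree of the dual graph, together with any number of the remaining nodes. This gives irreducible curves in $|A|$ of every geometric genus in the range
$$\sum_i g(A_i)\le g\le p_a(A).\tag{11}$$
Applied to unions of rulings, this shows that $\mathbb P^1\times\mathbb P^1$ contains irreducible curves of any positive bidegree $(a',b')$ and any genus from $0$ to $(a'-1)(b'-1)$.

**The range $0\le g\le(a-1)(b-1)-\delta$.** If $a$ or $b$ divides $c$, then $\delta=0$. We take the curves just described, with $z$ a power of $x$ or of $y$.

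Otherwise fix $1\le t<c/b$ and put $s=s_t\ge1$. Write $e_t=2stq+r$ with $0\le r<2st$. Let $z$ define a general pencil of bidegree $(s,t)$, and let $Y$ be the blow-up of its $2st$ base points. The classes
$$H_1,\qquad H_2,\qquad H_3=sH_1+tH_2-\sum E_i,\qquad R_i=H_1+H_2-E_i$$
have no base points. Consider the class
$$\begin{aligned}A&=bH_1+aH_2-(q+1)\sum_{i\le r}E_i-q\sum_{i>r}E_i\\&=qH_3+\sum_{i\le r}R_i+(b-qs-r)H_1+(a-qt-r)H_2.\end{aligned}\tag{12}$$
Since $b\ge a>2stq+r$, the coefficients of $H_1$ and $H_2$ in the last line both exceed $qst$. The intersection numbers of $A$ with $H_1,H_2,H_3$ are $a,b,c$. By adjunction,
$$p_a(A)=(a-1)(b-1)-2st\binom q2-rq=(a-1)(b-1)-\mu(e_t,st).$$
So any irreducible curve in $|A|$ carries the required three functions.

A union of general members of the summands in (12) is nodal, by Bertini's theorem. It is connected because it contains both kinds of rulings. The general members of $H_1,H_2,R_i$ are smooth and rational, with anticanonical degrees $2,2,3$. The class $H_3$ has anticanonical degree $2s+2t-2st$.

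First take $t=1$. The general member of $H_3$ is then also smooth and rational, with anticanonical degree 2. By (11) and (6), we obtain every genus from $0$ to $\frac34(a-1)^2$.

Next take a value of $t$ at which the minimum (5) is attained. If $q=0$, all components are rational, and (11) gives the whole range.

If $q\ge1$, replace the part $qH_3+qstH_1$ by a general member $A_0$ of this class. The class has no base points and has positive square, so $A_0$ is smooth and irreducible. Its anticanonical degree is $2q(s+t)>0$. Its image on $\mathbb P^1\times\mathbb P^1$ has class $qs(t+1)H_1+qtH_2$, whence
$$g(A_0)\le q^2st(t+1)\le2(qst)^2\le\tfrac12(a-1)^2.$$
The union still contains both kinds of rulings, so it is connected. Now (11) gives every genus from $g(A_0)$ to $(a-1)(b-1)-\delta$. The two ranges together cover all the required values.

**The range $0\le g\le B(d)$.** This range is needed only if $d>1$ and $B(d)>(a-1)(b-1)-\delta$. In that case (6) and (7) give $(d-1)(ab/d-c)<ab/4$, and hence $c>ab/(2d)$.

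Put $a'=a/d$ and $b'=b/d$. For any $0\le g_0\le(a'-1)(b'-1)$, choose a smooth curve $\Gamma_0$ of genus $g_0$ whose function field is generated by functions $x,y$ of degrees $a',b'$. It suffices to find irreducible curves in $\Gamma_0\times\mathbb P^1_z$ of degree $d$ over $\Gamma_0$ and degree $c$ over $\mathbb P^1_z$. By adjunction, their arithmetic genus is $dg_0+(d-1)(c-1)$.

For $g_0=0$ the surface is $\mathbb P^1\times\mathbb P^1$, and we obtain all genera from $0$ to $(d-1)(c-1)$.

For $g_0\ge1$ we have $a',b'\ge2$, and
$$c-2d>\tfrac d2(a'b'-4)\ge a'b'-4\ge g_0-2.$$
Thus $c-2j\ge g_0+1$ for $0\le j\le d-1$. Choose a reduced divisor $\Sigma$ of degree $j$ on $\Gamma_0$ and a general line bundle $L$ of degree $c$. A general line bundle of degree at least $g_0+1$ has no base points. This applies to $L$, $L(-\Sigma)$ and $L(-2\Sigma)$. Consider the curves
$$h_0+h_1z+\dots+h_dz^d=0,$$
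where $h_0\in H^0(L(-2\Sigma))$, $h_1\in H^0(L(-\Sigma))$, and $h_i\in H^0(L)$ for $i\ge2$.

The only base points of this system are the points $(P,0)$ with $P\in\Sigma$. At each of them the equation vanishes to order two and has an arbitrary quadratic part. The system is not composed with a pencil: the ratios of the sections $h_dz^d$ give a nonconstant function on $\Gamma_0$, while $h_0/(h_dz^d)$ depends on $z$.

By Bertini's theorems, the general member is irreducible, and its only singularities are $j$ nodes. Its genus is
$$dg_0+(d-1)(c-1)-j.$$
As $g_0$ and $j$ vary, these numbers fill the interval from $(d-1)(c-1)+1$ to $B(d)$. Proposition 4 is proved. $\blacksquare$

## 7. Reducible spectral curves

The reducible curves allowed by Proposition 3 cannot in general be obtained as limits of irreducible ones.

**Proposition 7.** *If $a<b$, there is a nonempty Zariski open set of periodic solutions whose spectral curves are all reducible. In particular, the periodic theta-function solutions described in Section 4 are not dense.*

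*Proof:* The function $B(k)$ is convex for $1\le k\le a$, with $B(1)=(a-1)(b-1)$ and $B(a)=(a-1)(c-1)$. Hence
$$G\le(a-1)(c-1)<(b-1)(c-1).$$

Consider the lattice plane through the origin with periods $b$ and $c$. Its $bc$ square relations form a square matrix over $\mathbb C[y,z]$. The determinant $J(y,z)$ has degree at most $c$ in $y$ and at most $b$ in $z$. Its coefficients are polynomials in $u,w,\kappa$. It is not identically zero, since at $y=z=0$ the matrix is triangular with nonzero diagonal. By Cramer's rule, $J\Phi_{\mathbf 0}=0$ in $\mathcal M$.

Let $\mathcal U$ be the open set of solutions for which $J$, as a form of bidegree $(c,b)$, defines a smooth curve. Suppose a solution in $\mathcal U$ has irreducible $C$. By (a), the nonzero section $\Phi_{\mathbf 0}$ is supported on all of $C$, so $J$ vanishes on $C$. Then $C$ dominates a smooth curve of genus $(b-1)(c-1)>G$. This contradicts Proposition 4.

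It remains to show that $\mathcal U$ is nonempty. Take a general curve $C_0$ of bidegree $(c,b)$ in the surface $x=1$. It is smooth, of genus $g_0=(b-1)(c-1)$. Through $a$ distinct points $P_m\in C_0\cap\mathbb T$ draw lines $\ell_m$ parallel to the $x$-axis, and put $C=C_0\cup\bigcup_m\ell_m$.

Let $\mathcal F$ be a line bundle on $C$ that has degree $0$ on every line and is general of degree $g_0$ on $C_0$. Then $\chi(\mathcal F)=1$. Enumerate the boundary points so that the $m$-th zero and the $m$-th pole of $x$ both lie on $\ell_m$.

We check (c). In the directions of $y$ and $z$, the sheaf in (c) has degree $0$ on every line. Its sections are those of a general bundle of degree $g_0-1$ on $C_0$. In the direction of $x$, it has degree $-1$ on one line $\ell_m$ and degree $0$ on the others. Its sections are those of a general bundle of degree $g_0$ on $C_0$ that vanish at $P_m$. In both cases there are no nonzero sections.

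Proposition 3 now gives a periodic solution. Its section $\Phi_{\mathbf 0}$ is nonzero on $C_0$, because a section vanishing on $C_0$ also vanishes on the lines. Hence $J$ vanishes on $C_0$, and by the degree bounds it is the equation of $C_0$. The solution lies in $\mathcal U$. $\blacksquare$

## 8. Discussion

Proposition 3 gives the general completely periodic solution, and Proposition 4 replaces the estimate (1) by the exact list of genera. The maximum has two possible sources. One is a curve on a surface $zQ(x,y)=P(x,y)$, with multiplicities distributed as evenly as possible over the base points of the pencil. The other is a covering of a curve in the $(x,y)$-plane, and this is the case that (1) omits.

Sections 5 and 6 do not use the lattice model except through the degrees of the three functions. They also show that the geometric genera of irreducible curves of tridegree $(a,b,c)$ in $(\mathbb P^1)^3$ are exactly $0,1,\dots,G$.

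We have treated complex solutions on rectangular tori, with the parameters $\kappa$ included among the data. We do not determine which genera occur when the $\kappa$'s are prescribed or when all variables are positive.

## References

1. S. Pakuliak, S. Sergeev. Spectral curves and parameterizations of a discrete integrable 3-dimensional model. arXiv:nlin/0209019.
2. G. von Gehlen, S. Pakuliak, S. Sergeev. Theta function parameterization and fusion for 3-D integrable Boltzmann weights. arXiv:nlin/0305031.
3. S. Sergeev. Classical integrable field theories in discrete 2+1 dimensional space-time. arXiv:0902.4265.
4. A. Doliwa, P. M. Santini. Multidimensional quadrilateral lattices are integrable. *Phys. Lett. A* **233** (1997) 365–372.
5. I. Krichever. Two-dimensional periodic difference operators and algebraic geometry. *Soviet Math. Dokl.* **32** (1985) 623–627.
6. A. Akhmetshin, I. Krichever, Yu. Volvovski. Discrete analogs of the Darboux–Egoroff metrics. arXiv:hep-th/9905168.
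7. P. van Moerbeke, D. Mumford. The spectrum of difference operators and algebraic curves. *Acta Math.* **143** (1979) 93–154.
8. A. Goncharov, R. Kenyon. Dimers and cluster integrable systems. *Ann. Sci. Éc. Norm. Supér.* **46** (2013) 747–813.
9. V. Fock. Inverse spectral problem for GK integrable system. arXiv:1503.00289.
10. D. Treumann, H. Williams, E. Zaslow. Kasteleyn operators from mirror symmetry. *Selecta Math.* **25** (2019).
11. T. George, G. Inchiostro. Dimers and Beauville integrable systems. arXiv:2207.09528.
12. R. Accola. On Castelnuovo's inequality for algebraic curves. I. *Trans. Amer. Math. Soc.* **251** (1979) 357–373.
13. E. Ballico, K. Chung, S. Huh. Curves in Segre threefolds. arXiv:1503.01240.
14. S. Greco, G. Raciti. The Lüroth semigroup of plane algebraic curves. *Pacific J. Math.* **151** (1991) 43–56.
15. G. Paxia, G. Raciti, A. Ragusa. On the Lüroth semigroup of curves lying on a smooth quadric.
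16. H. Stichtenoth. *Algebraic Function Fields and Codes*, 2nd ed. Springer, 2009.
17. A. Tannenbaum. Families of algebraic curves with nodes. *Compositio Math.* **41** (1980) 107–126.
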